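\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{predl}{Proposition}[section]
\newtheorem{rem}{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Mat}{{\rm Mat}}
\newcommand{\mC}{\mathbb C}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\medskip\noindent\underline{\bf #1}\ }
\newcommand{\prf}{\noindent\underline{\em Proof}:\ }

\begin{document}

\begin{center}
{\LARGE Matrix extensions of integrable tops without constraints:\\[2mm]
Lax pairs, Poisson structure and integrability}
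\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Levin, Olshanetsky and Zotov extended integrable tops to matrix-valued variables subject to constraints. We remove the constraints, for every skew-symmetric solution of the associative Yang-Baxter equation with the standard poles, by adding a matrix coordinate $q$. Their tops are the solutions with scalar $q$, and the interacting tops are the part of the phase space where $q$ has simple spectrum. Next, we derive a quadratic $r$-matrix structure for the relativistic models with any number of poles. This gives a Hamiltonian description of the relativistic ${\rm GL}(NM)$ interacting tops and Gaudin models. We lift the brackets to the spin variables using a matrix-valued inhomogeneity. The resulting Poisson algebra is regular at the homogeneous point, where its flow is that of the elliptic spin Ruijsenaars-Schneider model and its ${\rm GL}(NM)$ analogues. Finally, we prove Liouville integrability of the elliptic models for generic coupling and arbitrary ranks of the residues.
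\end{abstract}

{\small\tableofcontents}

\section{Introduction and summary}

A matrix extension of an integrable system replaces its scalar variables by $M\times M$ matrices. For Euler-Arnold tops related to quantum $R$-matrices such extensions were proposed by Levin, Olshanetsky and Zotov \cite{LOZ}. Their Lax equations hold only on constraints, which they solved for the $\mZ_2$ reduced elliptic tops. In this paper we interpret the obstruction as the velocity of one more matrix variable. Once this variable is included the constraints are no longer needed, and the same $R$-matrix identity yields both the Lax pair and the Poisson structure.

\head{$R$-matrices and tops.}
Let $R^u_{12}(z)\in\Mat_N^{\otimes2}$ satisfy the associative Yang-Baxter equation \cite{Pol} and skew-symmetry:
\begin{equation}\label{aybe}
R^\hbar_{12}R^{u}_{23}=R^{u}_{13}R^{\hbar-u}_{12}+R^{u-\hbar}_{23}R^\hbar_{13},\quad
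R^u_{ij}=R^u_{ij}(z_i-z_j);\qquad R^u_{12}(z)=-R^{-u}_{21}(-z).
\end{equation}
We also assume that
\begin{equation}\label{poles}
R^u_{12}(z)-\frac{P_{12}}{z}-\frac{1\otimes1}{u}\quad\hbox{is holomorphic on }\Omega\times\Omega,
\end{equation}
where $P_{12}$ is the permutation and $\Omega=-\Omega\ni0$ is the complement of a closed discrete subset of $\mC$. Unitarity is not required. The main example is the elliptic Baxter-Belavin $R$-matrix (\ref{BB}). Our normalization is obtained from that of \cite{LOZ} by $R^u\to N^{-1}R^{u/N}$.

We use $R$ through the following linear maps of $X\in\Mat_N$:
\begin{equation}
\Phi(z,u|X)=\tr_2\big(R^u_{12}(z)X_2\big),\qquad \rho(z,u|X)=\Phi(z,u|X)-\frac{\tr X}{u}\,1_N .
\end{equation}
The maps $\Phi^\circ$ and $\rho^\circ$ are obtained from them by subtracting the pole $X/z$. The relativistic top is the equation $\dot S=[S,J^\eta(S)]$ with $J^\eta(S)=\Phi^\circ(0,\eta|S)-\rho^\circ(0,0|S)$. Its Lax pair is $\Phi(z,\eta|S)$, $-\rho(z,0|S)$.

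\head{Matrix tops.}
Put $K=NM$. A matrix $X\in\Mat_N\otimes\Mat_M=\Mat_K$ has blocks $X_{ij}\in\Mat_N$, $1\le i,j\le M$. We write $\Tr$ for its full trace and $\av X\in\Mat_M$ for its partial trace, $\av X_{ij}=\tr X_{ij}$. A matrix $\xi\in\Mat_M$ is identified with $1_N\otimes\xi$. The result of \cite{LOZ} is that the above Lax pair works for $S\in\Mat_K$ provided
\begin{equation}\label{constr}
\av S\in\mC\,1_M,\qquad \av{\dot S}=0,
\end{equation}
and likewise for the non-relativistic top. The second condition does not follow from the first.

We will need functions of matrix arguments. Let $f(u)$ be holomorphic with values in linear operators on $\Mat_N$, and let $a,b\in\Mat_M$. Denote by $f_{ab}$ the operator on $\Mat_K$ obtained by substituting the map $X\mapsto aX-Xb$ for $u$, and put $f_a=f_{aa}$. For diagonal $a,b$ this means
\begin{equation}\label{blocks}
\Phi_{ab}(z|X)_{ij}=\Phi(z,a_i-b_j|X_{ij}),\qquad \rho_a(z|X)_{ij}=\rho(z,a_i-a_j|X_{ij}).
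\end{equation}
We always assume that the eigenvalues satisfy $a_i-a_j,\ b_i-b_j\in\Omega$ and $a_i-b_j\in\Omega\setminus0$. Multiple eigenvalues and Jordan blocks are allowed.

\head{Interacting tops and spin Ruijsenaars-Schneider model.}
After \cite{LOZ}, models with $S\in\Mat_K$ and $M$ distinct particle positions were built from the same $R$-matrices. The non-relativistic ones have a Lax pair and an $r$-matrix structure \cite{GSZ}. For the relativistic ones \cite{Z,SZ} and their multi-pole versions \cite{TZ} only Lax equations were obtained. Their Poisson and $r$-matrix structure, and with it a full proof of integrability, are left open in \cite{TZ}.

The case $N=1$ is the spin Ruijsenaars-Schneider model of Krichever and Zabrodin \cite{KZ}. Its rational and trigonometric versions are Hamiltonian \cite{AF,CF}. In the elliptic case Krichever \cite{Kr} defined a symplectic form through spectral data, and Soloviev \cite{So} made it explicit for two particles. Recently Arutyunov and Hardi \cite{AH} found a Poisson algebra in the spin variables for a deformation of the elliptic model; see also \cite{AHP}. Their Lax matrix has $\ell$ distinct poles (inhomogeneities), which are dynamical and generate diagonal spin rotations. The bracket ceases to be Poisson in the homogeneous limit, where the model of \cite{KZ} is recovered. Independence of the Hamiltonians and the rank of the bracket were checked in \cite{AH} for $M,\ell\le3$.

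\head{Dynamical $r$-matrices.}
Several ideas used below are borrowed. A quadratic bracket with separate left and right dynamical variables is the Poisson groupoid of Etingof and Varchenko \cite{EV}. Its reduction to integrable systems is due to Li \cite{Li} and to Hurtubise and Markman \cite{HM}. Related quantum algebras appear in \cite{TV,SZ2}. Elliptic $r$-matrices with a non-abelian dynamical variable, and their relation to the abelian ones, were studied by Feh\'er and Pusztai \cite{FP}.

Hurtubise and Markman also proved, under technical assumptions, complete integrability of the moduli spaces of bundles on an elliptic curve with a group-valued Higgs field. Section \ref{secL} is the counterpart of their theorem for our explicit brackets. Its proof is direct and uses the cohomological view of Lax flows going back to Griffiths \cite{Gr}.

\head{Purpose of paper:}

{\bf 1. Matrix tops without constraints.} For every $R$-matrix (\ref{aybe})--(\ref{poles}) the system
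\begin{equation}\label{main}
\dot q=\av S,\qquad \dot S=[S,J^\eta_q(S)],\qquad J_q^\eta(S)=\Phi^\circ_{q+\eta,q}(0|S)-\rho_q^\circ(0|S),
\end{equation}
with $q\in\Mat_M$ and arbitrary $S\in\Mat_K$, has a Lax pair with spectral parameter. Its solutions with scalar $q$ are exactly the constrained matrix tops of \cite{LOZ}. Where $q$ has simple spectrum it is gauge equivalent to the model of \cite{SZ}. Section \ref{secLax} proves this for any number of poles, and also treats the non-relativistic and non-autonomous tops.

{\bf 2. Hamiltonian description.} In Section \ref{secP} we deduce from (\ref{aybe}) an explicit quadratic Poisson bracket, including the Jacobi identity. The relativistic flows are Hamiltonian and the spectral invariants are in involution. On gauge invariant functions this solves the problem of \cite{TZ} for all $N$, $M$, all numbers of poles and all $R$-matrices (\ref{aybe})--(\ref{poles}).

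{\bf 3. Spin variables.} In Section \ref{secS} we lift the bracket to the factors of $S=xy$, replacing the $\ell$ inhomogeneities of \cite{AH,AHP} by an $\ell\times\ell$ matrix $\Delta$. The resulting Poisson algebra exists for all $N$, has full ${\rm GL}_\ell$ symmetry and is regular at $\Delta=0$. For $N=1$ the undeformed equations of \cite{KZ} are its Hamiltonian flow on the invariant level $\Delta=0$.

{\bf 4. Liouville integrability.} In Section \ref{secL} we show that in the elliptic case the spectral invariants form a complete set of integrals. This holds for all $N$, $M$ and all ranks of the residues when $\eta$ is generic, and for every $\eta$ off the period lattice when some residue is invertible.

\begin{rem}
The level $\Delta=0$ is a level of a moment map. We do not claim a Poisson structure on the spin variables with $\Delta$ omitted. The gyrostatic terms in the Painlev\'e VI equation of \cite{LOZ} are not considered here.
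\end{rem}

\section{Lax pairs without constraints}\label{secLax}

Fix points $z_1,\dots,z_n$ with $z_j-z_k\in\Omega\setminus0$ for $j\ne k$. Let $\cP$ be the space of tuples $(a,b,S^1,\dots,S^n)$ with $S^k\in\Mat_K$, and put
\begin{equation}\label{L}
L(z)=\sum_{k=1}^n\Phi_{ab}(z-z_k|S^k),\qquad \Res_{z=z_k}L(z)=S^k.
\end{equation}
For $\eta\in\Omega\setminus0$ let $\cX_\eta\subset\cP$ be given by $a=q+\eta$, $b=q$. Its coordinates are $q$ and the $S^k$.

Denote by $\p^a_\xi$ and $\p^b_\xi$ the derivatives in $a$ and $b$ in the direction $\xi$. In the identities (\ref{FL}), (\ref{FR}) of the Appendix replace $(z,w)$ by $(z-w,z-z_k)$ and sum over $k$. For all $U,V\in\Mat_K$ we get
\begin{align}
\rho_a(z-w|U)L(z)&=\sum_k\Phi_{ab}\big(z-z_k|\rho_a(z_k-w|U)S^k\big)+\Phi_{ab}\big(z-w|UL(w)\big)+\p^a_{\av U}L(z),\label{left}\\
L(z)\rho_b(z-w|V)&=\sum_k\Phi_{ab}\big(z-z_k|S^k\rho_b(z_k-w|V)\big)+\Phi_{ab}\big(z-w|L(w)V\big)-\p^b_{\av V}L(z).\label{right}
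\end{align}

\begin{predl}\label{pLax}
Fix $j$ and put $\cM_j(z)=-\rho_q(z-z_j|S^j)$. Along a curve in $\cX_\eta$ with $\dot q=\av{S^j}$, the Lax equation $\dot L(z)=[L(z),\cM_j(z)]$ holds identically in $z$ if and only if
\begin{equation}\label{eom}
\begin{aligned}
\dot S^k&=[\rho_q(z_k-z_j|S^j),S^k],\qquad k\ne j,\\
\dot S^j&=\Big[S^j,\;J_q^\eta(S^j)+\sum_{k\ne j}\Phi_{q+\eta,q}(z_j-z_k|S^k)\Big].
\end{aligned}
\end{equation}
\end{predl}

\prf On $\cX_\eta$ we have $\rho_a=\rho_b=\rho_q$, and $\p_\xi=\p^a_\xi+\p^b_\xi$ is the derivative in $q$. Subtract (\ref{right}) from (\ref{left}) with $U=V=S^j$:
\begin{multline*}
[\rho_q(z-w|S^j),L(z)]=\sum_k\Phi_{ab}\big(z-z_k|[\rho_q(z_k-w|S^j),S^k]\big)\\
+\Phi_{ab}\big(z-w|[S^j,L(w)]\big)+\p_{\av{S^j}}L(z).
\end{multline*}
The poles of $\rho_q(z_j-w|S^j)$ and $L(w)$ at $w=z_j$ are multiples of $S^j$, so they drop out of the commutators. Letting $w\to z_j$ gives
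$$[L(z),\cM_j(z)]=\sum_k\Phi_{ab}(z-z_k|Z^k)+\p_{\av{S^j}}L(z),$$
where $Z^k$ are the right-hand sides of (\ref{eom}). Hence $\dot L-[L,\cM_j]=\sum_k\Phi_{ab}(z-z_k|\dot S^k-Z^k)$. This vanishes on (\ref{eom}), and the converse follows by taking residues. $\blacksquare$

\paragraph{Scalar and diagonal $q$.} For $n=1$, $z_1=0$ we obtain (\ref{main}). When $q$ is scalar, $J^\eta_q=J^\eta$ and the Lax pair is that of the matrix top. The matrix $q$ stays scalar exactly when $\av S$ does. Since $\Tr S$ is conserved, this is condition (\ref{constr}).

Suppose instead that $q$ has distinct eigenvalues, and write $q_{ij}=q_i-q_j$. The system is invariant under simultaneous conjugation by ${\rm GL}_M$. We call the generators $\delta q=[\xi,q]$, $\delta S^k=[\xi,S^k]$ gauge vectors. To keep $q$ diagonal, add to the flow the gauge vector with $\xi_{ij}=\tr S_{ij}/q_{ij}$ and $\xi_{ii}=0$. Then $\dot q_i=\tr S_{ii}$, and $\cM$ is replaced by $\cM-\xi$, whose blocks are
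$$-\Phi(z,q_{ij}|S_{ij})\quad(i\ne j),\qquad -\rho(z,0|S_{ii}).$$
This is the Lax pair of \cite{SZ}, written there by means of the additional symmetry $R^z_{12}(u)P_{12}=R^u_{12}(z)$. For $n>1$ the same step gives its multi-pole version, the subject of \cite{TZ}.

\begin{rem}
Expand the Lax equation in powers of $q$. Each coefficient is a polynomial identity in $q$ and the $\Mat_M$-valued entries of the $S^k$. It holds for all $M$, hence in the free algebra. So Proposition \ref{pLax} holds over any associative $\mC$-algebra as an identity of formal series in $q$.
\end{rem}

\paragraph{Non-relativistic and non-autonomous tops.} The map $\mu=\p_u\rho$ is regular at $z=0$. Put $J(u)=\mu(0,u)$ and define $F\in\Mat_M$ by
\begin{equation}\label{force}
\tr(\xi F)=-\tfrac12\,\p_\xi\Tr\big(SJ_q(S)\big),
\end{equation}
where the derivative is taken in $q$. The independent variables are now $q,p\in\Mat_M$ and the part of $S$ with zero partial trace, which is arbitrary. The remaining part of $S$ is defined by $\av S=\nu+[q,p]$ with a constant $\nu\in\mC$.

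\begin{predl}\label{pNR}
The equations
\begin{equation}\label{nr}
\dot q=p,\qquad \dot p=F,\qquad \dot S=[S,J_q(S)]
\end{equation}
are compatible with $\av S=\nu+[q,p]$. They imply $\dot L=[L,\cM]$ for $L(z)=p+\rho_q(z|S)$ and $\cM(z)=\mu_q(z|S)$. In the elliptic case, if the dot means $\frac{2\pi\imath}{N}\frac{d}{d\tau}$, they imply the monodromy preserving condition $\dot L-\p_z\cM=[L,\cM]$.
\end{predl}

\prf By (\ref{adj}), $\Tr(XJ_{ab}(Y))=\Tr(YJ_{ba}(X))$. Invariance of $\Tr(SJ_q(S))$ under conjugation then gives $\av{[S,J_q(S)]}=[q,F]$, which is the compatibility.

By equivariance and continuity it suffices to check the Lax equation at diagonal $q$. Apply $\p_v-\p_u$ to (\ref{F0}) and set $w=z$. We omit $z$ and use square brackets for divided differences in the second argument:
\begin{multline*}
\rho(u|X)\mu(v|Y)-\mu(u|X)\rho(v|Y)=\rho\big(u+v\,|\,XJ(v|Y)-J(u|X)Y\big)\\
+\tr X\;\rho[u+v,v,v](Y)-\tr Y\;\rho[u+v,u,u](X)-\tr\big(J[u,-v](X)\,Y\big)1_N .
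\end{multline*}
Take $X=S_{ik}$, $Y=S_{kj}$, $u=q_{ik}$, $v=q_{kj}$ and sum over $k$. Here $\tr X=up_{ik}+\nu\delta_{ik}$ and $\tr Y=vp_{kj}+\nu\delta_{kj}$. The two terms with $\nu$ cancel. By (\ref{der}), the terms with $p$ give the $ij$ block of $\p_p\rho_q(z|S)-[p,\cM]$, and the last term gives $F_{ij}1_N$. Thus
$$[L,\cM]=\rho_q\big(z|[S,J_q(S)]\big)+\p_p\rho_q(z|S)+F,$$
which is $\dot L$. In the non-autonomous case the explicit dependence on $\tau$ adds $\p_z\cM$ to $\dot L$, by the heat equation (\ref{heat}). $\blacksquare$

For $q=p=0$ and $\nu=0$ the elliptic force $F$ is proportional to $\sum_{\al\ne0}\wp'(\omega_\al)[S_\al,S_{-\al}]$, where $S=\sum T_\al\otimes S_\al$. This is the expression which had to vanish in \cite{LOZ} and led to the $\mZ_2$ reduction.

\section{Quadratic $r$-matrix structure}\label{secP}

We return to (\ref{L}) with independent $a$ and $b$. For $Y\in\Mat_K$ put
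$$L_Y(w)=\Tr(YL(w)),\qquad U=L(w)Y,\qquad V=YL(w).$$
The flow of a Hamiltonian $H$ is $\dot f=\{H,f\}$.

\begin{predl}\label{pP}
There is a unique holomorphic Poisson bracket on $\cP$ such that
\begin{gather}
\{L_Y(w),L(z)\}=\rho_a(z-w|U)\,L(z)-L(z)\,\rho_b(z-w|V),\label{LL}\\
\{L_Y(w),a\}=\av U,\qquad \{L_Y(w),b\}=\av V,\label{La}\\
\{\tr\xi a,a\}=[a,\xi],\qquad\{\tr\xi b,b\}=[\xi,b],\qquad\{\tr\xi a,b\}=0.\label{aa}
\end{gather}
Fixing the ranks of $S^1,\dots,S^n$ defines a Poisson submanifold.
\end{predl}

\prf {\em The bivector.} Assign to $L_Y(w)$ the vector field
\begin{equation}\label{field}
\delta a=\av U,\quad\delta b=\av V,\quad \delta S^k=\rho_a(z_k-w|U)S^k-S^k\rho_b(z_k-w|V).
\end{equation}
Since $UL(w)=L(w)V$, the difference of (\ref{left}) and (\ref{right}) says that this field acts on $L(z)$ by the right-hand side of (\ref{LL}). Assign to $\tr\xi a$ the field $\delta a=[a,\xi]$, $\delta S^k=-\xi S^k$, and to $\tr\xi b$ the field $\delta b=[\xi,b]$, $\delta S^k=-S^k\xi$. These two generate the action
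\begin{equation}\label{act}
(a,b,S^k)\mapsto(g_1ag_1^{-1},\,g_2bg_2^{-1},\,g_1S^kg_2^{-1}),\qquad L(z)\mapsto g_1L(z)g_2^{-1}.
\end{equation}

We now have a family of functions $f$ with vector fields $\delta_f$. By (\ref{adj}) and (\ref{act}), $\delta_ff'=-\delta_{f'}f$ for any two of them. Their differentials span each cotangent space, because $L$ determines its residues. If $\sum c_i\,df_i=0$ at a point, then by skew-symmetry $\sum c_i\delta_{f_i}$ annihilates the whole family there, so it is zero. Hence $df\mapsto\delta_f$ is a well defined bivector. It is holomorphic since local coordinates can be chosen from the family. All the fields have the form $\delta S^k=AS^k-S^kB$, so they preserve the ranks.

{\em The Jacobi identity.} The Jacobiator is a tensor, so it suffices to test it on the family. Formulae (\ref{LL})--(\ref{aa}) are covariant under (\ref{act}). Thus the fields of $\tr\xi a$ and $\tr\xi b$ preserve the bivector, which settles all triples containing these functions.

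It remains to take $f_j=L_{Y_j}(w_j)$, $j=1,2,3$, with generic $w_j$. Write $L_j=L(w_j)$, $w_{ij}=w_i-w_j$ and
$$A_{ij}=\rho_a(w_{ij}|U_j),\qquad B_{ij}=\rho_b(w_{ij}|V_j).$$
Then $\{f_2,f_3\}=\Tr(U_3A_{32}-V_3B_{32})$, and the field of $f_1$ acts by
$$\delta U_j=A_{j1}U_j-L_jB_{j1}Y_j,\qquad \delta V_j=Y_jA_{j1}L_j-V_jB_{j1}.$$
Using (\ref{adj}) we obtain
\begin{equation}\label{jac}
\begin{aligned}
\{f_1,\{f_2,f_3\}\}={}&\Tr\big(U_3A_{32}A_{31}-U_2A_{23}A_{21}+U_3\,\p_{\av{U_1}}\rho_a(w_{32}|U_2)\big)\\
&+\Tr\big(V_3B_{31}B_{32}-V_2B_{21}B_{23}-V_3\,\p_{\av{V_1}}\rho_b(w_{32}|V_2)\big)+\kappa_2-\kappa_3 .
\end{aligned}
\end{equation}
Here the derivatives act only on the subscript of $\rho$, and
$$\kappa_j=\Tr Y_j(A_{ji}L_jB_{jk}+A_{jk}L_jB_{ji}),\qquad \{i,j,k\}=\{1,2,3\}.$$
In the cyclic sum the $\kappa_j$ cancel, and each of the two traces gives zero by (\ref{cdybe}). $\blacksquare$

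\begin{predl}\label{pH}
The bracket induces a Poisson bracket on ${\rm GL}_M$-invariant functions on $\cX_\eta$. The spectral invariants of $L(z)$ are in involution. The Hamiltonian field of $H_j=\Tr S^j$ is tangent to $\cX_\eta$ and is the flow of Proposition \ref{pLax}.
\end{predl}

\prf The functions $\tr\xi(b-a)$ generate simultaneous conjugation. So the Hamiltonian field of an invariant function on $\cP$ preserves $a-b$ and is tangent to $\cX_\eta$. Therefore the restriction to $\cX_\eta$ of the bracket of two invariant functions depends only on their restrictions. Every invariant function $f(q,S)$ has the invariant extension $f(b,S)$. This proves the first claim.

The differential of $\frac1r\Tr L(w)^r$ is that of $L_Y(w)$ with $Y=L(w)^{r-1}$ held fixed. On $\cX_\eta$ its field is therefore
\begin{equation}\label{hier}
\delta q=\av{L(w)^r},\qquad\delta L(z)=\big[\rho_q(z-w|L(w)^r),L(z)\big],
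\end{equation}
which preserves the spectrum of $L(z)$. The last claim is the residue of (\ref{hier}) at $w=z_j$ for $r=1$. $\blacksquare$

\paragraph{Explicit brackets.} Let $n=1$, $z_1=0$ and $L^0=\Phi^\circ_{ab}(0|S)$. The residue of (\ref{field}) at $w=0$ is
\begin{equation}\label{SS}
\{\Tr YS,S\}=\rho^\circ_a(0|SY)S-S\rho^\circ_b(0|YS)+SYL^0-L^0YS.
\end{equation}
Let $q$ be diagonal with distinct entries, and let $f(b,S)$ be invariant with $df=\Tr(Y\,dS)+\tr(\beta\,db)$. Invariance means $\av{[S,Y]}+[q,\beta]=0$, which determines the off-diagonal part of $\beta$. Add to the field of $f$ the gauge vector $\xi_{ij}=\av{SY}_{ij}/q_{ij}$, $i\ne j$. Then $q$ stays diagonal, with $\delta q_i=\av{YS}_{ii}$. The variation $\delta S$ is given by (\ref{SS}) with $\Phi^\circ$ in place of $\rho^\circ$ on off-diagonal blocks, minus $S\diag(\p f/\p q_i)$.

For the elliptic spin Ruijsenaars-Schneider model ($N=1$) this reads
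\begin{equation}\label{RS}
\begin{gathered}
\{S_{ij},S_{kl}\}=S_{il}S_{kj}\big(E_1(q_{il}+\eta)-E_1(q_{kj}+\eta)+E_1(q_{ki})-E_1(q_{jl})\big),\\
\{S_{ij},q_k\}=\delta_{jk}S_{ij},\qquad\{q_i,q_j\}=0,
\end{gathered}
\end{equation}
where $E_1(q_{ii})$ means $0$. These rules are to be applied to functions invariant under diagonal conjugation of $S$. The failure of the Jacobi identity reported in \cite{AH} concerns a bracket imposed on all the $S_{ij}$, so there is no conflict.

\section{Spin variables and matrix inhomogeneities}\label{secS}

Let $x$ be a $K\times\ell$ matrix and $y$ an $\ell\times K$ matrix. Let $\Delta\in\Mat_\ell$ have all differences of eigenvalues in $\Omega$. In this Section $\Res$ is the sum of residues in $\zeta$ at the eigenvalues of $\Delta$, and $D_\zeta=(\zeta-\Delta)^{-1}$. Put
\begin{equation}
L(z)=\Res\Phi_{ab}(z-\zeta|xD_\zeta y),\qquad L^\circ(z)=L(z)-xD_zy .
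\end{equation}
For $\Delta=\diag(z_\al)$ this is (\ref{L}) with $S^\al=x_\al y_\al$, where $x_\al$ are the columns of $x$ and $y_\al$ the rows of $y$. For $\Delta=0$ it has a single pole with residue $S=xy$.

For constant matrices $\sigma$ of size $\ell\times K$ and $\chi$ of size $K\times\ell$ put
$$A^\circ_\sigma(z)=\Res\rho_a^\circ(z-\zeta|xD_\zeta\sigma),\qquad B^\circ_\chi(z)=\Res\rho^\circ_b(z-\zeta|\chi D_\zeta y).$$
Like $L^\circ$, these functions are holomorphic near the spectrum of $\Delta$. We define a bracket by listing the Hamiltonian fields of the coordinates; variations not shown are zero:
\begin{equation}\label{spin}
\begin{array}{lllll}
\tr\sigma x:&\delta x=\Res A^\circ_\sigma(\zeta)xD_\zeta,&\delta y=\Res D_\zeta\sigma L^\circ(\zeta),&\delta\Delta=\sigma x,&\delta a=\av{x\sigma};\\[1mm]
\tr y\chi:&\delta x=-\Res L^\circ(\zeta)\chi D_\zeta,&\delta y=-\Res D_\zeta yB^\circ_\chi(\zeta),&\delta\Delta=-y\chi,&\delta b=\av{\chi y};\\[1mm]
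\tr\theta\Delta:&\delta x=-x\theta,&\delta y=\theta y,&\delta\Delta=[\theta,\Delta];&\\[1mm]
\tr\xi a:&\delta x=-\xi x,&\delta a=[a,\xi];&&\\[1mm]
\tr\xi b:&\delta y=-y\xi,&\delta b=[\xi,b].&&
\end{array}
\end{equation}

\begin{predl}\label{pS}
Formulae (\ref{spin}) define a holomorphic Poisson bracket, regular also where eigenvalues of $\Delta$ coincide. The Lax matrix satisfies (\ref{LL})--(\ref{La}) and Poisson commutes with $\Delta$. The flow of $H=\Tr xy$ preserves $\Delta$ and $a-b$. On the level $\Delta=0$, $a-b=\eta$ it is
\begin{equation}\label{KZ}
\dot q=\av{xy},\qquad\dot x=-J^\eta_q(xy)\,x,\qquad\dot y=y\,J_q^\eta(xy).
\end{equation}
\end{predl}

\prf Skew-symmetry follows by inspection and from (\ref{adj}). The last three lines of (\ref{spin}) generate an action of ${\rm GL}_\ell\times{\rm GL}_M\times{\rm GL}_M$ under which all the formulae are covariant. So the Jacobi identity holds whenever one argument is an entry of $a$, $b$ or $\Delta$. By covariance and continuity we may check the remaining identities at points where $\Delta=\diag(z_\al)$ has distinct entries and all $x_\al\ne0$.

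{\em Brackets with $L$.} Let $\sigma$ have a single non-zero row $\sigma_\beta$. We call the corresponding $\tr\sigma x$ a spin function, and put $U=x_\beta\sigma_\beta$, $w=z_\beta$. Its field gives
\begin{multline*}
\delta L(z)=\p^a_{\av U}L(z)+\sum_\al\Phi_{ab}\big(z-z_\al|\rho_a^\circ(z_\al-w|U)S^\al\big)+\Phi_{ab}\big(z-w|UL^\circ(w)\big)\\
+\sum_\al\frac{\Phi_{ab}(z-z_\al|US^\al)-\Phi_{ab}(z-w|US^\al)}{z_\al-w},
\end{multline*}
where the term $\al=\beta$ is understood as a limit. The four terms come from $\delta a$, $\delta x$, $\delta y$ and $\delta\Delta$. For any $w$ their sum is the right-hand side of (\ref{left}). Hence $\delta L(z)=\rho_a(z-z_\beta|U)L(z)$. In the same way (\ref{right}) gives
$$\{\tr y\chi,L(z)\}=-L(z)\rho_b(z-z_\beta|\chi_\beta y_\beta)$$
if $\chi$ has a single non-zero column $\chi_\beta$.

By skew-symmetry and (\ref{adj}), the field of $L_Y(w)$, with $U=L(w)Y$ and $V=YL(w)$, is therefore
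$$\delta x_\al=\rho_a(z_\al-w|U)x_\al,\quad\delta y_\al=-y_\al\rho_b(z_\al-w|V),\quad\delta\Delta=0,\quad\delta a=\av U,\quad\delta b=\av V.$$
It induces (\ref{field}), so (\ref{LL}) and (\ref{La}) hold.

{\em The Jacobi identity.} At our points the differentials of $a,b,\Delta,x$ and $L(w)$ span the cotangent space. So let each of $f_1,f_2,f_3$ be a spin function or a function $L_Y(w)$. For a spin function $f_j$ define $U_j$ and $w_j$ as above, and put $V_j=0$, $\kappa_j=0$.

A spin function enters the brackets through $u_j(\zeta)=xD_\zeta\sigma$, which equals $U_j/(\zeta-w_j)$ at our point. Namely,
$$\{f_j,L_Y(w)\}=\Res\Tr\big(L(w)Y\rho_a(w-\zeta|u_j(\zeta))\big),$$
and for two spin functions
$$\{f_i,f_j\}=\Res_\zeta\Res_{\zeta'}\Tr\big(u_j(\zeta)\rho_a^\circ(\zeta-\zeta'|u_i(\zeta'))\big).$$
If $f_i=L_Y(w_i)$, then $\{f_i,u_j(\zeta)\}=A_{ji}U_j/(\zeta-w_j)$. If $f_i$ is a spin function, then
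\begin{equation}\label{du}
\{f_i,u_j(\zeta)\}=\frac{\rho_a^\circ(w_{ji}|U_i)U_j}{\zeta-w_j}+\frac{U_iU_j}{(\zeta-w_i)(\zeta-w_j)}
=\frac{A_{ji}U_j}{\zeta-w_j}+\frac{U_iU_j}{w_{ij}(\zeta-w_i)}.
\end{equation}
The first form shows that the Jacobiator, written in terms of independent $U_j$ and $w_j$, is holomorphic where the $w_j$ of spin functions coincide. So we may take them distinct.

The computation (\ref{jac}) now applies with two changes, both involving a pair of spin functions. One is the last term of (\ref{du}). The other is the term $-\Tr(U_iU_j)/w_{ji}$ in $\{f_i,f_j\}$, due to $\rho^\circ$ in place of $\rho$. With at most one spin function nothing changes. If exactly $f_1$ and $f_2$ are spin functions, the corrections to the three double brackets are
$$-\frac{\Tr(A_{13}U_1U_2)}{w_{12}},\qquad\frac{\Tr(A_{23}U_2U_1)}{w_{21}},\qquad-\frac{\Tr(A_{13}U_1U_2+A_{23}U_2U_1)}{w_{21}},$$
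and their sum is zero. If all three are spin functions, the correction to $\{f_1,\{f_2,f_3\}\}$ is
$$\frac{\Tr(A_{12}U_1U_3)}{w_{13}}-\frac{\Tr(A_{31}U_3U_2)}{w_{32}}-\frac{\Tr(U_1U_3U_2)}{w_{12}w_{13}}\;-\;(2\leftrightarrow3).$$
The first two terms cancel in the cyclic sum. The third sums to zero because $\sum_{\rm cyc}(w_{12}w_{13})^{-1}=0$.

{\em The flow.} The field of $H$ is the sum of the first two lines of (\ref{spin}) with $\sigma=y$, $\chi=x$. It has $\delta\Delta=0$ and $\delta a=\delta b=\av{xy}$. For $\Delta=0$ the residues are values at $\zeta=0$, which gives (\ref{KZ}). $\blacksquare$

For the elliptic $R$-matrix with $N=1$, let $x^i$ be the rows of $x$ and $y^i$ the columns of $y$, so that $S_{ij}=x^iy^j$. In the diagonal gauge (\ref{KZ}) becomes
$$\dot q_i=S_{ii},\qquad\dot x^i=-\lambda_ix^i-\sum_{j\ne i}S_{ij}\,v(q_{ij})\,x^j,\qquad\dot y^i=\lambda_iy^i+\sum_{j\ne i}S_{ji}\,v(q_{ji})\,y^j,$$
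where $v(u)=E_1(u+\eta)-E_1(u)$ and the $\lambda_i$ reflect the remaining diagonal gauge freedom. These are the equations of \cite{KZ}, up to sign conventions.

\section{Liouville integrability of elliptic models}\label{secL}

Let $R$ be the elliptic $R$-matrix (\ref{BB}), $\Gamma=\mZ+\tau\mZ$ and $\Sigma=\mC/\Gamma$. By (\ref{qp}), on $\cX_\eta$ we have
\begin{equation}\label{Lqp}
L(z+1)=Q^{-1}L(z)Q,\qquad L(z+\tau)=\varepsilon\,G^{-1}L(z)G,
\end{equation}
where $G=\Lambda\otimes e^{2\pi\imath q/N}$ and $\varepsilon=e^{-2\pi\imath\eta/N}$. Let $\cX\subset\cX_\eta$ be the connected manifold defined by ${\rm rank}\,S^k=\ell_k$, where $1\le\ell_k\le K$. Put
\begin{equation}
d_j=\sum_{k=1}^n\min(j,\ell_k),\qquad s=\sum_{j=1}^Kd_j,\qquad g=1+\sum_{j=1}^{K-1}d_j .
\end{equation}
Then $\dim\cX=M^2+\sum_k\ell_k(2K-\ell_k)=s+g+M^2-1$.

A $j\times j$ minor of $L(z)$ has a pole of order at most $\min(j,\ell_k)$ at $z_k$. So the coefficient of $\lambda^{K-j}$ in $\det(\lambda-L(z))$ is a section of a fixed line bundle $\cL_j$ on $\Sigma$, defined by these poles and the multipliers $1,\varepsilon^j$. This bundle has degree $d_j$, and $h^0(\cL_j)=d_j$ for $j\ge1$. Expanding in bases of sections we obtain $s$ functions $I_1,\dots,I_s$ on $\cX$. They are in involution by Proposition \ref{pH}.

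\begin{predl}\label{pI}
Let $\eta\notin\Gamma$. If all $\ell_k<K$, exclude also a certain discrete set of values of $\eta$. Then on a dense open subset of $\cX$ the quotient by ${\rm GL}_M$ has dimension $s+g$, the functions $I_1,\dots,I_s$ are independent, and the Poisson bracket has rank $2g$. The Hamiltonian fields of the $I_j$ span the tangent spaces of their $g$-dimensional common levels in the quotient. Thus the model is Liouville integrable.
\end{predl}

The quotient is understood locally. For one pole of full rank $g=1+K(K-1)/2$, and for one pole of rank one $g=K$.

\medskip
\prf {\em Step 1: generic points.} Let $\mathcal U\subset\cX$ be the set where

(i) $q$ has distinct eigenvalues, and each $S^k$ has $\ell_k$ distinct non-zero eigenvalues;

(ii) $L(z)$ has $K$ distinct non-zero eigenvalues for some, hence for generic, $z$.

\noindent Its complement is analytic, so $\mathcal U$ is open and dense as soon as it is non-empty. If some $\ell_k=K$, then (i) implies (ii) for $z$ near $z_k$.

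Otherwise choose $(q,S^k)$ satisfying (i), with $q$ diagonal and $\sum_k\tr S^k_{ii}\ne0$ for all $i$. As $\eta\to0$, the matrix $\eta L(z)$ tends to the invertible matrix $\diag(\sum_k\tr S^k_{ii})$. So $\det L\not\equiv0$ for $\eta$ outside a discrete set. Exclude also the $\eta$ with $j\eta\in N\Gamma$ for some $1\le j\le K$.

Let $\psi(\lambda,z)$ be the monic greatest common divisor of $\det(\lambda-L(z))$ and its $\lambda$-derivative, over the field of meromorphic functions. By (i), the eigenvalues which are unbounded near $z_k$ are simple. Hence the coefficients of $\psi$ are entire. The $j$-th one has multipliers $1,\varepsilon^j$, so it vanishes for $j\ge1$ by (\ref{van}). Thus $\psi$ is a power of $\lambda$. Since $\det L\not\equiv0$ we get $\psi=1$, which proves (ii).

Near a point of $\mathcal U$ and $z=z_k$, separating the zero and non-zero eigenvalues of $S^k$ gives
\begin{equation}\label{nf}
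L(z)=h(z)\diag\Big(\frac{A(z)}{z-z_k},\,B(z)\Big)h(z)^{-1}.
\end{equation}
Here $h^{\pm1},A,B$ are holomorphic in $z$ and in the point of $\mathcal U$, and $A$ has simple non-zero spectrum. Away from the poles we use the same notation with $h=1$, $B=L$ and no block $A$.

\medskip
{\em Step 2: tangent vectors.} Fix a point of $\mathcal U$, where we may take $q$ diagonal. Say that a meromorphic matrix function $m(z)$ generates a tangent vector $\delta$ if
\begin{equation}\label{gen}
\delta L=[m,L],\qquad m(z+1)=Q^{-1}m(z)Q,\qquad m(z+\tau)=G^{-1}m(z)G-G^{-1}\delta G .
\end{equation}
This relation is linear in $(m,\delta)$. If $m$ obeys the last two rules, then $\delta L-[m,L]$ obeys (\ref{Lqp}), as one sees by differentiating (\ref{Lqp}). We need three facts.

(a) {\em An entire $m$ can generate only a gauge vector.} Indeed, $G^{-1}\delta G\in1_N\otimes\Mat_M$. By (\ref{van}), the components of $m$ along $T_\al$, $\al\ne0$, vanish, and the component along $T_0$ has constant derivative. Being $1$-periodic, $m$ is a constant $\xi\in\Mat_M$. It generates the gauge vector of $\xi$. After subtracting that vector we have $\delta L=0$ and $\delta G=0$. So $\delta S^k=0$, and $\delta q=0$ by (\ref{rqp}).

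(b) {\em Let $L(w)$ have simple non-zero spectrum, and let $U$ commute with it. Then $\rho_q(z-w|U)$ generates a combination of the fields (\ref{hier}).} This follows from (\ref{rqp}), because $U$ is a combination of $L(w),\dots,L(w)^K$.

(c) {\em Let $m_0$ be a meromorphic germ at $z_0$ with $[m_0,L]$ holomorphic. Then some $m$ with the same principal part at $z_0$ generates a vector tangent to $\cX$.} Take $m=\sum_j\p_z^j\rho_q(z-z_0|U_j)$ with that principal part, and put $\delta q=\av{U_0}$. By (\ref{rqp}) the last two rules in (\ref{gen}) hold. Modulo $\Gamma$, the only poles of $[m,L]$ are simple poles at the $z_k$, and the residues are commutators with $S^k$. Take these residues as $\delta S^k$. Then $\delta L-[m,L]$ is entire and obeys (\ref{Lqp}). It vanishes by (\ref{van}), since $q_{ij}+\eta\notin\Gamma$.

\medskip
{\em Step 3: generically, $B(z)$ is cyclic for every $z$.} Cyclic means that each eigenvalue has one Jordan block. The set of points of $\mathcal U$ where this fails for some $z$ is closed, since $\Sigma$ is compact. We show that it has measure zero.

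Suppose not. Cover $\mathcal U\times\Sigma$ by countably many charts (\ref{nf}). The non-cyclic locus is a countable union of manifolds, on each of which the Jordan type of $B$ is constant, the eigenvalues being allowed to vary. By Sard's theorem, one of them projects submersively to $\mathcal U$ at some point. Let $z_0$ be the value of $z$ there, $B_0=B(z_0)\in\Mat_r$, and let $\mathfrak p$ be the span of the spectral projectors of $B_0$. Matrices of a given Jordan type form a manifold with tangent space $[\Mat_r,B_0]+\mathfrak p$ \cite{Ar}. Hence every tangent vector $\delta$ of $\mathcal U$ satisfies
\begin{equation}\label{T}
\delta B(z_0)\in\mathcal T:=[\Mat_r,B_0]+\mathfrak p+\mC\,\p_zB(z_0).
\end{equation}
The centralizer of a non-cyclic matrix has dimension at least $r+2$. So $\dim\mathcal T\le r^2-r-1+\dim\mathfrak p$.

Consider the holomorphic germs at $z_0$ of the form $[m_B,B]$ with $m_B$ meromorphic. They form a saturated submodule of the module of holomorphic matrix germs, of rank $r^2-r$ by (ii). Their values at $z_0$ therefore form a space $\mathcal V$ of dimension $r^2-r$. The spectral projectors of $B_0$ extend to holomorphic projectors commuting with $B(z)$, so $\mathcal V$ is orthogonal to $\mathfrak p$ for the trace form. That form is non-degenerate on $\mathfrak p$, so $\mathcal V\cap\mathfrak p=0$. Comparing dimensions, we find $m_B$ with $[m_B,B](z_0)\notin\mathcal T$.

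Apply (c) to $m_0=h\diag(0,m_B)h^{-1}$. For the resulting vector $\delta B=[m_B+m',B]$ with $m'$ holomorphic. This contradicts (\ref{T}).

\medskip
{\em Step 4: the level sets.} Fix a point as in Step 3, and let $\mathcal K$ be the common kernel of the $dI_j$ in the tangent space of $\cX$. Then
\begin{equation}\label{lower}
\dim\mathcal K\ge\dim\cX-s=g+M^2-1.
\end{equation}
Let $\cC$ be the sheaf on $\Sigma$ of holomorphic solutions of (\ref{gen}) with $\delta=0$. It is a vector bundle of rank $K$.

Write the adjugate of $\lambda-L$ as $\sum_{j=0}^{K-1}\lambda^{K-1-j}C_j$. Each $C_j$ is a monic polynomial in $L$ of degree $j$, and its entries are combinations of $j\times j$ minors of $L$. Multiplication by the $C_j$ thus embeds $\bigoplus_{j=0}^{K-1}\cL_j^{-1}$ into $\cC$ with torsion cokernel, where $\cL_0=\mathcal O$. Consequently
$$h^1(\cC)\le1+d_1+\dots+d_{K-1}=g,$$
and $H^1(\cC(W))=0$ for any divisor $W$ of degree greater than $d_{K-1}$. Take such a $W=\sum w_i$ consisting of distinct points at which $L$ has simple non-zero spectrum.

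Let $\delta\in\mathcal K$. The characteristic polynomials of the two blocks in (\ref{nf}) are coprime, so $\delta$ annihilates each of them. For a cyclic matrix, the image of the commutator map equals the kernel of the differential of the characteristic polynomial, and its dimension is constant. Hence locally $\delta A=[m_A,A]$ and $\delta B=[m_B,B]$ with holomorphic $m_A,m_B$. So
$$m=h\diag(m_A,m_B)h^{-1}+\delta h\,h^{-1}$$
solves $\delta L=[m,L]$ on a small disc. Extend it to the translates of the disc by the two rules in (\ref{gen}), which commute.

These local solutions differ by sections of $\cC$. Since $H^1(\cC(W))=0$, they can be corrected to a global $m$ generating $\delta$, with at most simple poles on $W$ and with residues $U_i$ commuting with $L(w_i)$. The function $m-\sum_i\rho_q(z-w_i|U_i)$ is entire. By (a) and (b), $\delta$ is a combination of the fields (\ref{hier}) and a gauge vector.

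We have shown that (b) defines a surjection $\bigoplus_i\cC|_{w_i}\to\mathcal K/\{\hbox{gauge vectors}\}$. The same argument with $\delta=0$ shows that it vanishes on the residues of global sections of $\cC(W)$. So it factors through the cokernel of the residue map, which is $H^1(\cC)$. This gives $\dim\mathcal K/\{\hbox{gauge vectors}\}\le g$.

The gauge vectors span at most $M^2-1$ dimensions. Comparison with (\ref{lower}) shows that all these bounds are attained. Hence the quotient has dimension $s+g$, the $I_j$ are independent, and their Hamiltonian fields span the tangent space of the level set in the quotient.

Finally, a covector in the kernel of the Poisson tensor vanishes on these fields, so it lies in the span of the $dI_j$. On that span the tensor has rank $g$. Its kernel therefore has dimension $s-g$, and its rank is $2g$. $\blacksquare$

\section{Appendix: $R$-matrix identities and elliptic functions}
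\renewcommand{\theequation}{A.\arabic{equation}}

\subsection{Consequences of associative Yang-Baxter equation}

The operator $f_{ab}$ is holomorphic in $a,b$ and equivariant under (\ref{act}). It is therefore enough to prove identities for diagonal $a,b$. There the usual formula for the derivative of a matrix function gives
\begin{equation}\label{der}
\begin{aligned}
(\p^a_\xi f_{ab}(X))_{ij}&=\sum_k\xi_{ik}\,f[a_i-b_j,a_k-b_j](X_{kj}),\\
(\p^b_\xi f_{ab}(X))_{ij}&=-\sum_k f[a_i-b_j,a_i-b_k](X_{ik})\,\xi_{kj}.
\end{aligned}
\end{equation}
Here $f[u,v]=(f(u)-f(v))/(u-v)$ and $f[u,v,v]=(f[u,v]-f'(v))/(u-v)$, extended by continuity.

Skew-symmetry in (\ref{aybe}) says that $\tr(X\Phi(z,u|Y))=-\tr(Y\Phi(-z,-u|X))$. The same holds for $\rho$ and $\rho^\circ$, so
\begin{equation}\label{adj}
\Tr\big(X\rho_{ab}(z|Y)\big)=-\Tr\big(Y\rho_{ba}(-z|X)\big),\qquad\hbox{and likewise for }\rho^\circ .
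\end{equation}

In (\ref{aybe}) put $\hbar=u+v$, $z_1-z_3=z$ and $z_1-z_2=w$. Multiply by $Y_2X_3$, take $\tr_{23}$ and use skew-symmetry in the last term. This gives
\begin{equation}\label{F}
\Phi(z,u|X)\Phi(w,v|Y)=\Phi\big(w,u+v|\Phi(z-w,u|X)Y\big)+\Phi\big(z,u+v|X\Phi(w-z,v|Y)\big).
\end{equation}
Apply this to the blocks $X_{ik}$, $Y_{kj}$ with $u=a_i-a_k$, $v=a_k-b_j$, and separate the pole at $u=0$. The pole terms contribute $\tr X_{ik}\,\Phi(w,\cdot)[u+v,v](Y_{kj})$ to the right-hand side. Summing over $k$ and using (\ref{der}) we get
\begin{equation}\label{FL}
\rho_a(z|X)\Phi_{ab}(w|Y)=\Phi_{ab}\big(w|\rho_a(z-w|X)Y\big)+\Phi_{ab}\big(z|X\Phi_{ab}(w-z|Y)\big)+\p^a_{\av X}\Phi_{ab}(w|Y).
\end{equation}
Now exchange $z$ and $w$, take $u=a_i-b_k$, $v=b_k-b_j$, and separate the pole at $v=0$:
\begin{equation}\label{FR}
\Phi_{ab}(w|X)\rho_b(z|Y)=\Phi_{ab}\big(w|X\rho_b(z-w|Y)\big)+\Phi_{ab}\big(z|\Phi_{ab}(w-z|X)Y\big)-\p^b_{\av Y}\Phi_{ab}(w|X).
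\end{equation}

Next separate in (\ref{F}) the poles in all of $u$, $v$ and $u+v$. The terms with $\tr X\tr Y$ cancel, and skew-symmetry gives
\begin{equation}\label{F0}
\begin{aligned}
\rho(z,u|X)\rho(w,v|Y)={}&\rho\big(w,u+v|\rho(z-w,u|X)Y\big)+\rho\big(z,u+v|X\rho(w-z,v|Y)\big)\\
&+\tr X\;\rho(w,\cdot)[u+v,v](Y)+\tr Y\;\rho(z,\cdot)[u+v,u](X)\\
&+\tr\big(\rho(z-w,\cdot)[u,-v](X)\,Y\big)1_N .
\end{aligned}
\end{equation}
Let $U_1,U_2,U_3\in\Mat_K$ and $A_{ij}=\rho_a(w_{ij}|U_j)$. In (\ref{F0}) take $z=w_{12}$, $w=w_{13}$, $X=(U_2)_{ik}$, $Y=(U_3)_{kj}$, $u=a_i-a_k$ and $v=a_k-a_j$. Multiply by $(U_1)_{ji}$, take the trace and sum over $i,j,k$. By skew-symmetry, the first two terms on the right become minus the cyclic images of the left-hand side. The last three become cyclic images of one another. Hence
$$\sum_{\rm cyc}\Tr(U_1A_{12}A_{13})=\sum_{\rm cyc}\Tr\big(U_3\,\p^a_{\av{U_1}}\rho_{ab}(w_{32}|U_2)\big)\Big|_{b=a}.$$
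By (\ref{adj}), exchanging $2$ and $3$ replaces $\p^a$ by $-\p^b$ on the right. Subtracting the two identities gives the classical dynamical Yang-Baxter equation
\begin{equation}\label{cdybe}
\sum_{\rm cyc}\Tr\big(U_1[A_{12},A_{13}]\big)=\sum_{\rm cyc}\Tr\big(U_3\,\p_{\av{U_1}}\rho_a(w_{32}|U_2)\big).
\end{equation}

\subsection{Elliptic $R$-matrix}

We follow the conventions of \cite{LOZ}. Let $\vartheta$ be the odd theta function with modulus $\tau$, and
$$E_1=\vartheta'/\vartheta,\qquad \phi(z,u)=\frac{\vartheta'(0)\vartheta(z+u)}{\vartheta(z)\vartheta(u)}=\frac1z+E_1(u)+O(z).$$
Let $Q,\Lambda\in\Mat_N$ be the clock and shift matrices, $\Lambda Q=e^{2\pi\imath/N}Q\Lambda$. For $\al\in\{0,\dots,N-1\}^2$ put $T_\al=e^{\pi\imath\al_1\al_2/N}Q^{\al_1}\Lambda^{\al_2}$ and $\omega_\al=(\al_1+\al_2\tau)/N$. The Baxter-Belavin $R$-matrix is given by
\begin{equation}\label{BB}
\Phi(z,u|T_\al)=e^{2\pi\imath z\al_2/N}\phi\big(z,\omega_\al+u/N\big)\,T_\al .
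\end{equation}
It satisfies (\ref{aybe})--(\ref{poles}) with $\Omega=(\mC\setminus\Gamma)\cup\{0\}$; for $X=T_\al$, $Y=T_\beta$ relation (\ref{F}) is the Fay identity. The heat equation and the quasi-periodicity of $\phi$ give
\begin{gather}
2\pi\imath\,\p_\tau\rho=N\,\p_z\p_u\rho,\label{heat}\\
\Phi(z+1,u|X)=Q^{-1}\Phi(z,u|X)Q,\qquad\Phi(z+\tau,u|X)=e^{-2\pi\imath u/N}\Lambda^{-1}\Phi(z,u|X)\Lambda.\label{qp}
\end{gather}
Hence, with $G$ as in (\ref{Lqp}), we have $\rho_q(z+1|U)=Q^{-1}\rho_q(z|U)Q$ and
\begin{equation}\label{rqp}
\rho_q(z+\tau|U)=G^{-1}\rho_q(z|U)G-G^{-1}\p_{\av U}G,\qquad G^{-1}\p_\xi G=\frac{1-e^{-2\pi\imath\,{\rm ad}_q/N}}{{\rm ad}_q}\,\xi .
\end{equation}
The last operator is invertible because $q_{ij}\in\Omega$.

Finally, a non-trivial line bundle of degree zero has no non-zero sections. So for an entire function $f$
\begin{equation}\label{van}
\left.\begin{array}{l}f(z+1)=e^{2\pi\imath\al_2/N}f(z),\\ f(z+\tau)=e^{-2\pi\imath(\al_1+u)/N}f(z),\\ \omega_\al+u/N\notin\Gamma\end{array}\right\}\ \Longrightarrow\ f=0 .
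\end{equation}
For $\al=0$, $u=0$ the first two conditions force $f$ to be constant.

\end{document}
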